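\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.}}{\hfill $\Box$\par\medskip}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{$k$-noncrossing and $k$-nonnesting graphs and exchanges of adjacent rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short bijective proof of de Mier's theorem that
$k$-noncrossing and $k$-nonnesting graphs with prescribed left and
right degrees are equinumerous. A graph is written as a filling of a
Ferrers diagram, and the diagram is turned upside down by exchanging
two adjacent rows at a time. Each exchange is an explicit involution
that reduces to the case $k=2$ for a matrix with two rows. The proof is
self-contained, and uses no tableaux, growth diagrams, or induction
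on~$k$.
\end{abstract}


\section{Introduction}\label{sec:intro}

Graphs in this note have vertex set $[n]$ and are loopless; parallel
edges and isolated vertices may occur. Take $k$ edges
$\{i_1,j_1\},\ldots,\{i_k,j_k\}$ with $i_1<\cdots<i_k$. They form a
\emph{$k$-crossing} when $i_k<j_1<\cdots<j_k$, and a \emph{$k$-nesting}
when $i_k<j_k<\cdots<j_1$. The graphs free of the first configuration
are \emph{$k$-noncrossing}, and those free of the second are
\emph{$k$-nonnesting}. De Mier~\cite{demier} proved that the two classes
have the same size, even if one prescribes how many edges leave each
vertex to the left and to the right (Theorem~\ref{thm:graphs} below).
For matchings and set partitions this is due to Chen, Deng, Du, Stanley,
and Yan~\cite{cddsy}. Our aim is a simpler proof of the general theorem.

The proof in~\cite{demier} extends an argument of Backelin, West, and
Xin~\cite{bwx}. It is an induction on $k$ whose step needs two rewriting
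algorithms, and twelve lemmas to show that these terminate and are
mutually inverse. Dobner~\cite{dobner} has recently obtained a bijection
for that step from a cyclic variant of growth diagrams. As noted
in~\cite{demier}, the theorem also follows from the work of
Krattenthaler~\cite{krattenthaler}. That derivation is brief, but it
rests on two variants of the Robinson--Schensted--Knuth correspondence
(RSK) and on the theorem of Schensted and Greene for each of them.
Rubey~\cite{rubey} combines RSK with promotion to permute the rows or
columns of a moon polyomino without changing the distribution of the
longest chain.

The work closest to ours is that of Poznanovi\'c and Yan~\cite{py}. They
avoid RSK by exchanging adjacent rows, passing through shapes in which
one row is out of place. Their bijections are for $0$--$1$ fillings, and
they keep both row and column sums only when each row holds at most one
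$1$. We borrow from them the adjacent exchanges and the intermediate
shapes. From Rubey we borrow the principle that a rectangular part of a
filling can be modified safely if the longest chains in intervals of its
rows are controlled; see also Bloom and Saracino~\cite{bs}.

What we add is the exchange itself, which works for arbitrary row and
column sums. Once all rows but two adjacent ones are frozen, the
condition of having no chain of length $k$ splits into independent
conditions on disjoint blocks of these two rows, each saying that the
block has no chain of length $2$. Such a block is determined by its row
and column sums, so we simply interchange its two row sums. This last
move is modelled on the involution of Bender and Knuth~\cite{bk}.

Section~\ref{sec:fillings} fixes the notation.
Section~\ref{sec:degrees} states the theorem for graphs and for
fillings, and Section~\ref{sec:proof} contains the proof. An example and
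a few comments close the note.


\section{Fillings and chains}\label{sec:fillings}

A \emph{diagram} is a left-justified array of cells whose row lengths,
read downwards, are $\lambda_1\geq\cdots\geq\lambda_m$. A \emph{filling}
places a nonnegative integer in every cell, and the cells holding $0$
are \emph{empty}. All matrices have nonnegative integer entries and are
regarded as fillings of rectangles. The cell in row $p$ and column $q$
is $(p,q)$. An integer $k\geq 1$ is fixed throughout.

Choose rows $p_1<\cdots<p_k$ and columns $q_1<\cdots<q_k$ such that
$(p_k,q_k)$ belongs to the diagram. They give an \emph{occurrence of
$I_k$} if all the cells $(p_s,q_s)$ are nonempty, and an
\emph{occurrence of $J_k$} if all the cells $(p_{k+1-s},q_s)$ are
nonempty. A filling \emph{avoids} $I_k$ or $J_k$ if it has no occurrence
of it.

A \emph{chain} is a sequence of nonempty cells, each strictly below and
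strictly to the right of the preceding one. Its \emph{length} is its
number of cells, and a chain of length $k$ is a \emph{$k$-chain}. For a
matrix $X$, we write $\ch(X)$ for the greatest length of a chain in $X$,
and $X_S$ for the submatrix formed by a set $S$ of rows.


\section{Degree sequences as row and column sums}\label{sec:degrees}

Let $l_i$ and $r_i$ count the edges that join vertex $i$ to smaller and
to larger vertices, respectively. The list
$D=((l_i,r_i))_{1\leq i\leq n}$ is the \emph{left-right degree sequence}
of the graph. The two statements to be proved are Theorems~3.3 and~3.5
of~\cite{demier}.

\begin{thm}\label{thm:graphs}
Every left-right degree sequence is realized by equally many
$k$-noncrossing and $k$-nonnesting graphs.
\end{thm}

\begin{thm}\label{thm:fillings}
Fix a diagram, and a sum for each of its rows and columns. Among the
fillings with these sums, as many avoid $I_k$ as avoid $J_k$.
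\end{thm}

The first follows from the second by the usual adjacency encoding. In
the diagram with row lengths $n-1,\ldots,1$, write the multiplicity of
the edge $\{i,j\}$, where $i<j$, in cell $(n+1-j,i)$. This is a
bijection from graphs to fillings, under which row $n+1-j$ has sum $l_j$
and column $i$ has sum $r_i$. Occurrences of $I_k$ correspond to
$k$-nestings. Occurrences of $J_k$ correspond to $k$-crossings, the
requirement on the cell $(p_k,q_k)$ being the inequality $i_k<j_1$.


\section{Proof of Theorem~\ref{thm:fillings}}\label{sec:proof}

The proof rests on one statement about rectangular matrices.

\begin{prop}\label{prop:exchange}
Let $1\leq h<m$. There is an involution $X\mapsto X'$ on the set of
$m\times a$ matrices with no $k$-chain that has the following
properties.
\begin{itemize}
\item[(i)] It changes only rows $h$ and $h+1$, interchanges their sums,
and preserves all column sums.
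\item[(ii)] Let $Y$ be $X$ with row $h+1$ deleted, and let $Y'$ be $X'$
with row $h$ deleted. Then $\ch(Y_S)=\ch(Y'_S)$ for every interval $S$
of rows.
\end{itemize}
\end{prop}

We deduce the theorem first and construct the involution afterwards.

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:fillings}]
Name the rows of the diagram $R_1,\ldots,R_m$ from the top. We shall
stack them, left-justified, in other orders. Each row keeps its length
and its prescribed sum, and the column sums stay fixed. In any order,
call a chain \emph{proper} if every row in which it has a cell reaches
the column of its last cell. Call a filling \emph{good} if it has the
prescribed sums and no proper $k$-chain.

For the order $R_1,\ldots,R_m$, the good fillings are those that avoid
$I_k$. For the order $R_m,\ldots,R_1$, they are those that avoid $J_k$,
written upside down. We pass from the first order to the second by
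lifting $R_2,R_3,\ldots,R_m$ in turn to the top, one position at a time.
It suffices to give a bijection between the good fillings before and
after one step.

Suppose that the step takes $R_t$, of length $a=\lambda_t$, from
position $h+1$ to position $h$. The other rows are then in the order
\begin{equation}\label{eq:order}
R_{t-1},\ldots,R_1,R_{t+1},\ldots,R_m,
\end{equation}
and the row being passed is one of $R_1,\ldots,R_{t-1}$, so its length
is at least $a$. Before and after the step, the first $a$ columns form
the same diagram, with row lengths
$a,\ldots,a,\lambda_{t+1},\ldots,\lambda_m$. Hence every chain inside
these columns is proper.

Given a good filling, let $X$ be the $m\times a$ matrix formed by its
first $a$ columns, with missing cells read as $0$. It has no $k$-chain.
Replace $X$ by $X'$, and let the entries beyond column $a$ travel with
their rows. By~(i), the result is a filling of the new shape with the
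prescribed sums. It has no $k$-chain inside the first $a$ columns.

Now consider the proper chains ending in a column $b>a$. They miss
$R_t$, so we may delete this row from the old filling and from the new
one. What remains is two fillings of the shape~(\ref{eq:order}) that
agree beyond column $a$ and whose first $a$ columns are $Y$ and $Y'$.
The row lengths in~(\ref{eq:order}) are unimodal, so the rows reaching
column $b$ form an interval $H$. A proper chain ending in column $b$ is
therefore a chain $C$ lying in $H$ beyond column $a$, preceded by an
arbitrary chain of $Y_S$ (respectively, $Y'_S$), where $S$ is the
interval of rows of $H$ strictly above the first cell of $C$. By~(ii),
the greatest length of such a chain is the same in both fillings.

So the new filling is good. The argument applies equally in the opposite
direction, and the two maps are mutually inverse because $X''=X$.
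\end{proof}

Property~(ii) will come from the next lemma. It is an instance of the
familiar device of exchanging the tails of two paths, which is also used
in~\cite{py}.

\begin{lemma}\label{lem:tails}
Let $P_0$ consist of some initial columns of a matrix $P$. If
$\ch(P_0)=\ch(P)$, then this equality persists when the same top rows
are deleted from both matrices.
\end{lemma}

\begin{proof}
Number the cells of a chain backwards. Let $d_v,\ldots,d_1$ be a chain
of $P$, and let $c_u,\ldots,c_1$ be a longest chain of $P_0$, so that
$u=\ch(P)\geq v$. It is enough to find a $v$-chain in $P_0$ that starts
weakly below $d_v$. We may assume that $d_1$ is not in $P_0$, so $c_1$
is strictly to the left of $d_1$. Let $s\leq v$ be the largest index
such that $c_s$ is strictly to the left of $d_s$. Then $c_s$ is weakly
below $d_s$, since otherwise $c_u,\ldots,c_s,d_s,\ldots,d_1$ would be a
chain of length $u+1$. If $s<v$, then $d_{s+1}$ is strictly above $d_s$
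and weakly to the left of $c_{s+1}$, hence strictly above and strictly
to the left of $c_s$. Thus $d_v,\ldots,d_{s+1},c_s,\ldots,c_1$ is the
required chain (for $s=v$ it is just $c_v,\ldots,c_1$).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Let $X$ have no $k$-chain. For each column $j$, let $\alpha(j)$ be the
greatest length of a chain strictly above row $h$ and strictly to the
left of column $j$. Let $\beta(j)$ be the greatest length of a chain
strictly below row $h+1$ and strictly to the right of column $j$. Then
$\alpha$ is weakly increasing and $\beta$ is weakly decreasing. Group
the columns with $\alpha(j)+\beta(j)=k-2$ according to the pair
$(\alpha(j),\beta(j))$. The cells of rows $h$ and $h+1$ in one group of
columns form a \emph{block}.

Let $W$ be any matrix that agrees with $X$ outside rows $h$ and $h+1$
and has the same column sums. We claim that
\begin{equation}\label{eq:blocks}
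\mbox{$W$ has a $k$-chain if and only if it has a $2$-chain inside a
block.}
\end{equation}
If $W$ has a nonempty cell in column $j$ of these two rows, then so does
$X$, and therefore $\alpha(j)+\beta(j)\leq k-2$. Hence a $k$-chain of
$W$ must use both rows. For nonempty cells $(h,i)$ and $(h+1,j)$ with
$i<j$, the longest chain through both has length $\alpha(i)+2+\beta(j)$,
and
$$\alpha(i)+\beta(j)\leq\alpha(i)+\beta(i)\leq k-2,\qquad
  \alpha(i)+\beta(j)\leq\alpha(j)+\beta(j)\leq k-2 .$$
This length reaches $k$ exactly when all four inequalities are
equalities, that is, when the two cells lie in the same block. This
proves~(\ref{eq:blocks}).

A matrix with two rows has no $2$-chain exactly when its lower row is
filled greedily from the left, taking the whole sum of each column until
its own sum is used up. So for any column sums and any two row sums with
the same total, there is exactly one such matrix. Define $X'$ by
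changing rows $h$ and $h+1$ of $X$ as follows.
\begin{itemize}
\item In each column outside the blocks, swap the two entries.
\item Refill each block in the unique way that has no $2$-chain, keeps
the column sums of the block, and interchanges its two row sums.
\end{itemize}
Then (i) holds, and $X'$ has no $k$-chain by~(\ref{eq:blocks}). The
blocks depend only on the other rows, so they are the same for $X$ and
$X'$. By~(\ref{eq:blocks}) no block of $X$ has a $2$-chain, so
uniqueness gives $X''=X$.

It remains to check~(ii). The matrices $Y$ and $Y'$ differ only in row
$h$, and there only in the columns of the blocks. Row $h$ has the same
sum over each block in both matrices, so it has a nonempty cell there in
both or in neither. We may assume $h\in S$. Define $\alpha_S$ and
$\beta_S$ like $\alpha$ and $\beta$, using only the rows that appear in
$Y_S$. In either of $Y_S$ and $Y'_S$, the longest chain through a
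nonempty cell $(h,j)$ has length $\alpha_S(j)+1+\beta_S(j)$. It is thus
enough to show that $\alpha_S$ and $\beta_S$ are constant on each block.
Let $i<j$ be columns of a block. Since $\alpha(i)=\alpha(j)$,
Lemma~\ref{lem:tails}, applied to the part of $X$ strictly above row $h$
and strictly to the left of column $j$, gives $\alpha_S(i)=\alpha_S(j)$.
The same argument after a half turn gives $\beta_S(i)=\beta_S(j)$.
\end{proof}


\section{Concluding remarks}\label{sec:remarks}

Here is the involution for $k=3$ and $h=2$:
$$X=\left(\begin{array}{cc|c|cc}
0&0&1&0&0\\ \hline 1&1&1&0&1\\ 1&0&0&1&0\\ \hline 0&0&1&0&0
\end{array}\right),\qquad
X'=\left(\begin{array}{cc|c|cc}
0&0&1&0&0\\ \hline 0&1&0&0&1\\ 2&0&1&1&0\\ \hline 0&0&1&0&0
\end{array}\right).$$
We have $\alpha=(0,0,0,1,1)$ and $\beta=(1,1,0,0,0)$, so the blocks
occupy columns $\{1,2\}$ and $\{4,5\}$. Merely swapping the middle rows
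of $X$ would create a $3$-chain. The entry $2$ in $X'$ shows where
parallel edges enter. They cannot be avoided, since
Theorem~\ref{thm:graphs} fails for simple graphs~\cite{demier}.

De Mier asks for a bijection that can be read on the graphs themselves.
Ours consists of one step for each pair of vertices $2\leq u<v\leq n$,
and this step touches only edges whose right end is $u$ or $v$. The
blocks single out disjoint groups of these edges. In each group the
unique nonnesting arrangement is replaced by the unique noncrossing one
with the same degrees, and all other edges stay where they are. The
blocks themselves are still most easily described in the filling.

Finally, when all row and column sums equal $1$,
Section~\ref{sec:proof} proves the shape-Wilf-equivalence of $I_k$ and
$J_k$ from~\cite{bwx}. We have followed only one kind of chain, and we
make no claim about the joint distributions of crossings and nestings
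that RSK yields in~\cite{cddsy,krattenthaler}.


\end{document}
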